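# High-level crossings of a stationary Gaussian process: limit laws and a criterion for asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be the number of crossings of a level $u$ on $[0,T]$ by a stationary Gaussian process. We determine the asymptotic variance and law of $N$ along every sequence with $u\to\infty$ and $\mathbb EN\to\infty$. We assume Geman's condition and a weakened form of Berman's condition $r(t)\log t\to0$. No mixing and no further relation between $u$ and $T$ are needed. We deduce a necessary and sufficient spectral condition for asymptotic normality. It always holds if $r,r''\in L^2$. For slower decay we find sharp thresholds and non-Gaussian limits.

## 1. Introduction and results

Let $X$ be a centered stationary Gaussian process with $C^1$ paths and covariance $r(t)=\int e^{i\omega t}\mu(d\omega)$, normalized by $r(0)=-r''(0)=1$. Put
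$$N=\#\{t\in[0,T]:X(t)=u\},\qquad \nu=\pi^{-1}e^{-u^2/2},\qquad \lambda=\mathbb EN=T\nu .$$
Throughout, **$(T,u)$ runs along an arbitrary sequence with $T\ge1$ and $u\to\infty$**. We assume Geman's condition
$$\int_0^1\frac{1+r''(t)}{t}\,dt<\infty ,\tag{G}$$
which is necessary and sufficient for $N$ to have finite variance [KL06].

### 1.1 Previous results

If $\lambda$ converges, the upcrossings are asymptotically Poisson under Berman's condition $r(t)\log t\to0$. This goes back to Volkonskii and Rozanov; see [LLR, AW]. At a fixed level, central limit theorems are due to Malevich, Cuzick, Piterbarg, Slud, and Kratz and León (see [Kr]), and non-central ones to Slud [Sl94].

In the intermediate regime $u\to\infty$, $\lambda\to\infty$, Mourareau proved asymptotic normality for $m$-dependent processes (see [DLMM]). To my knowledge, the best result for crossings is that of Dalmao, León, Mordecki and Mourareau [DLMM, Theorem 2]:
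$$\frac{N-\lambda}{\sqrt{2\lambda}}\Rightarrow\mathcal N(0,1).\tag{1}$$
They assume that:

- $X$ is strongly mixing with rate $t^{-m}$, $m>4$;
- $r$ has a sixth-order expansion at $0$, and the three-dimensional marginals are nondegenerate;
- $\lambda\sim T^\gamma$ with $4/m<\gamma<1$.

They also prove $\operatorname{Var}N\sim2\lambda$ under (G) when $r,r',r''\in L^1$. Under (G) and Berman's condition alone, they obtain (1) along some unspecified sequence.

There are related results for other functionals. Sojourn times above a moving level are treated in [Be, Ph, LR]. Poisson approximations with diverging mean are given by Piterbarg [Pi] for Gaussian sequences in a restricted range of levels, and by Beliaev and Hegde [BH] for local maxima of the planar Bargmann–Fock field.

### 1.2 New results

Our only assumption at infinity is
$$\operatorname{Leb}\{t:|r(t)|>\varepsilon\}=e^{o(1/\varepsilon)}\qquad(\varepsilon\downarrow0).\tag{B}$$
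It follows from Berman's condition, and also from $r\in L^p$ for any $p<\infty$. Conditions of a similar kind appear in [LLR].

Write $\iint h=\int_0^T\!\int_0^Th(t-s)\,ds\,dt$. Define
$$Q_1=\nu u\int_0^TX(t)\,dt,\qquad Q_2=\frac\nu2\int_0^T\Big[(u^2-1)\big(X(t)^2-1\big)+X'(t)^2-1\Big]dt .$$
These variables are orthogonal, with variances
$$V_1=\nu^2u^2\iint r,\qquad V_2=\frac{\nu^2}2\iint\Big[(u^2-1)^2r^2+2(u^2-1)r'^2+r''^2\Big].$$
Set
$$\sigma^2=2\lambda+V_1+V_2 .$$
Let $Z$ be standard normal and independent of $X$. Let $W_2$ denote the quadratic Wasserstein distance between laws.

**Theorem 1.** *Assume (G) and (B).*

*(a) $\operatorname{Var}N\sim\sigma^2$.*

*(b) If $\lambda\to\infty$, then*
$$W_2\left(\frac{N-\lambda}{\sigma},\ \frac{\sqrt{2\lambda}\,Z+Q_1+Q_2}{\sigma}\right)\to0 .$$

**Theorem 2.** *Assume (G) and (B), and put*
$$\Theta=\sup_{x\in\mathbb R}\int_{[x,\,x+1/T]}(u^2+\omega^2)\,\mu(d\omega).$$
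*The following are equivalent.*

1. *$N$ converges in law to $\mathcal N(0,1)$ after some deterministic centering and scaling.*
2. *$(N-\lambda)/\sigma\Rightarrow\mathcal N(0,1)$.*
3. *$\lambda\to\infty$ and $\lambda\Theta=o(\sigma)$.*

*They hold in particular if $\lambda\to\infty$ and $V_2=o(\sigma^2)$. Moreover, (1) holds if and only if $\lambda\to\infty$ and $V_1+V_2=o(\lambda)$.*

**Corollary 3.** *Assume (G) and $\lambda\to\infty$.*

*(a) If $r,r''\in L^2$, then $(N-\lambda)/\sqrt{2\lambda+V_1}\Rightarrow\mathcal N(0,1)$. If in addition the spectral density is bounded near $0$ (for instance, if $r\in L^1$), then (1) holds.*

*(b) Suppose $|r(t)|+|r''(t)|=O(|t|^{-\alpha})$ with $0<\alpha<1$, and $\lambda=O(T^\gamma)$. Then $N$ is asymptotically normal if $\gamma<2\alpha$, and (1) holds if $\gamma<\alpha$.*

The hypotheses of [DLMM, Theorem 2] imply (G) and $r,r''\in L^1$. Part (a) therefore contains that theorem, without its mixing, higher smoothness, nondegeneracy and growth assumptions. It also covers $r(t)=e^{-t^2/2}$ and the sinc covariance, whose processes are not strongly mixing.

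Section 7 shows that both thresholds in (b) are sharp and that non-Gaussian limits occur under Berman's condition. It also shows that Theorem 1 fails whenever $r(t)\sim c/\log t$ with $c>0$. We do not obtain rates of convergence.

### 1.3 Method and conventions

We remove the Wiener chaoses of order at most two from $N$. Using only two-point Rice formulas, we approximate the remainder by the corresponding part of a smooth sojourn functional. This rests on the classical parabolic shape of high excursions [LLR, Be].

The smooth remainder decorrelates after Ornstein–Uhlenbeck time of order $u^{-2}$. We can therefore run the characteristic function argument of Nualart and Ortiz-Latorre [NO] on this short time interval. The concentration it requires comes from the forest formula of [BK, AR].

Assume (G) and (B) in Sections 2–6. Estimates are for large $u$. Constants $C,c>0$ may depend on $r$ and on the function $g$ fixed in Section 3. We write $\varphi$ for the standard normal density and $H_j$ for the Hermite polynomials. For random variables and random vectors, $\|\cdot\|$ is the $L^2$ norm.

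## 2. Near and far lags

Put
$$\ell(t)=\min(t^2,1),\qquad \psi(t)=u^2|r(t)|+u|r'(t)|+|r''(t)| .$$
Then $V_2\asymp\nu^2\iint\psi^2$.

**Lemma 4.** *There is $c_0\in(0,1]$ such that*
$$-1+c_0\le\tau r(t)\le1-c_0\ell(t)\qquad(t\in\mathbb R,\ 0\le\tau\le1).\tag{2}$$
*There are $\varepsilon_u\to0$ such that $\Lambda=[-1,1]\cup\{\psi>\varepsilon_u\}$ has measure $|\Lambda|=e^{o(u^2)}$.*

*Proof.* We have $|r'|,|r''|\le1$, and $r''$ is uniformly continuous. Since $r$ is Lipschitz, (B) gives $r\to0$ at infinity. Since $r''$ is a uniform limit of second difference quotients of $r$, also $r''\to0$.

If $|r(t)|=1$ for some $t\neq0$, then $|r|$ is periodic, which is impossible. Together with $r(t)=1-t^2/2+o(t^2)$, this gives (2).

Suppose $|r'(t)|>\delta$. Then $r'$ has constant sign and modulus above $\delta/2$ on $[t-\delta/2,t+\delta/2]$. Hence $|r|>\delta^2/8$ on at least half of this interval. By Fubini,
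$$|\{|r'|>\delta\}|\le2\,|\{|r|>\delta^2/8\}| .$$
For fixed $\varepsilon>0$, the set $\{\psi>3\varepsilon\}$ is contained in
$$\{|r|>\varepsilon/u^2\}\cup\{|r'|>\varepsilon/u\}\cup\{|r''|>\varepsilon\},$$
which therefore has measure $e^{o(u^2)}$. Now let $\varepsilon$ tend to zero slowly enough. ∎

In particular, for all fixed $c,k>0$,
$$u^ke^{-cu^2}|\Lambda|\to0,\qquad u\int_\Lambda e^{-cu^2\ell(t)}dt=O(1).\tag{3}$$

## 3. Second moments

Fix a nonnegative $g\in C_c^\infty((0,\infty))$, supported in $(0,M)$, and define
$$f(x)=u\,g\big(u(x-u)\big),\qquad S=\int_0^Tf(X(t))\,dt,\qquad \mathcal A(h)=\int_{\mathbb R}g(h-s^2/2)\,ds .$$
Let $\Pi_q$ be the projection onto the $q$-th Wiener chaos of $X$, and put
$$F^\circ=F-\Pi_0F-\Pi_1F-\Pi_2F .$$
For $0\le\tau\le1$, let $P_\tau=\sum_q\tau^q\Pi_q$ and $X^\tau=\tau X+\sqrt{1-\tau^2}\,\widetilde X$, where $\widetilde X$ is an independent copy of $X$. A superscript $\tau$ on a functional means that it is evaluated at $X^\tau$. Then $P_\tau F=\mathbb E[F^\tau\mid X]$.

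**Proposition 5.** *For $F,G\in\{N,S\}$ we have $\mathbb E[F^\circ G^\circ]=c_{FG}\lambda+o(\sigma^2)$, where*
$$c_{NN}=2,\qquad c_{NS}=\int_0^\infty\mathcal A(h)e^{-h}dh,\qquad c_{SS}=\frac12\int_0^\infty\mathcal A(h)^2e^{-h}dh .$$
*Moreover, for fixed $L>0$ and $\rho=1-L/u^2$,*
$$\|P_\rho S^\circ\|^2\le Ce^{-L/8}\lambda+o(\sigma^2),\tag{4}$$
*with $C$ independent of $L$.*

*Proof.* **Step 1: formulas.** Define measures on $\mathbb R^2$ by
$$m_N=\varphi(u)\delta_u(dx)\,|y|\varphi(y)\,dy,\qquad m_S=f(x)\varphi(x)\varphi(y)\,dx\,dy .$$
Both are supported in $\{u\le x\le2u\}$ and satisfy $\int e^{y^2/4}dm_F\le C\nu$. We have
$$\Pi_qF=\sum_{j+k=q}\frac{\int H_j(x)H_k(y)\,dm_F}{j!\,k!}\int_0^TH_j(X(t))H_k(X'(t))\,dt .\tag{5}$$
For $S$ this is the Hermite expansion of $f$. For $N$ it is the chaos expansion of [Sl91, KL97], valid under (G). It gives
$$\Pi_0N=\lambda,\qquad\Pi_1N=Q_1,\qquad\Pi_2N=Q_2,\qquad\|\Pi_2S\|^2\le CV_2 .\tag{6}$$

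The Rice formulas [AW, Theorems 3.2 and 6.4] give $\mathbb E[FG]=\lambda\mathbf 1_{\{F=G=N\}}+\iint p_{FG}$, where
$$\begin{aligned}
p_{NN}(t)&=\frac{e^{-u^2/(1+r(t))}}{2\pi\sqrt{1-r(t)^2}}\;\mathbb E\big[|X'(0)X'(t)|\ \big|\ X(0)=X(t)=u\big],\\
p_{NS}(t)&=\varphi(u)\,\mathbb E\big[|X'(0)|f(X(t))\ \big|\ X(0)=u\big],\\
p_{SS}(t)&=\mathbb E\big[f(X(0))f(X(t))\big].
\end{aligned}$$
Similarly $\mathbb E[\Pi_qF\,\Pi_qG]=\iint p^{(q)}_{FG}$, where $p^{(q)}_{FG}(t)$ is the expected product of the integrands of $\Pi_qF$ and $\Pi_qG$ in (5), at times $0$ and $t$.

For $q\le2$ we have $|p^{(q)}_{FG}|\le C\nu^2u^4$. By (3), lags in $\Lambda$ contribute $o(\lambda)$ to these three integrals.

**Step 2: far lags.** Let $t\notin\Lambda$. The vector $(X(0),X'(0),X(t),X'(t))$ has covariance $I+J$, where
$$J=\begin{pmatrix}0&R\\R^\top&0\end{pmatrix},\qquad R=\begin{pmatrix}r&r'\\-r'&-r''\end{pmatrix}(t).$$
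For $\mathbf v=(x,y,x',y')$ put
$$\mathcal M_z(\mathbf v)=\det(I+zJ)^{-1/2}\exp\Big(-\tfrac12\mathbf v^\top\big((I+zJ)^{-1}-I\big)\mathbf v\Big).$$
The function $\mathcal M_1$ is the density of that vector with respect to the standard Gaussian measure. So the function
$$z\mapsto\int\mathcal M_z\,d(m_F\otimes m_G)$$
equals $p_{FG}(t)$ at $z=1$. By Mehler's formula, its Taylor coefficients are the $p_{FG}^{(q)}(t)$.

Let $U=\operatorname{diag}(u,1,u,1)$. In operator norm, $\|UJU\|\le\psi(t)$ and $\|U^{-1}\|\le1$. Hence $\|UJ^kU\|\le\psi(t)^k$ for $k\ge1$. For complex $z$ with $|z|\psi(t)\le1/3$, it follows that
$$\big\|U\big((I+zJ)^{-1}-I\big)U\big\|\le\tfrac12 .$$
Thus $|\mathcal M_z(\mathbf v)|\le Ce^{(y^2+y'^2)/4}$ when $|x|,|x'|\le2u$. Cauchy's estimate gives
$$p_{FG}(t)=\sum_qp^{(q)}_{FG}(t),\qquad|p^{(q)}_{FG}(t)|\le C\nu^2(3\psi(t))^q .$$
Since $\psi\le\varepsilon_u$ outside $\Lambda$,
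$$\iint\mathbf 1_{\Lambda^c}\sum_{q\ge3}|p^{(q)}_{FG}|\le C\varepsilon_u\nu^2\iint\psi^2=o(\sigma^2).\tag{7}$$
Combining this with Step 1,
$$\mathbb E[F^\circ G^\circ]=\lambda\mathbf 1_{\{F=G=N\}}+\lambda\int_\Lambda\Big(1-\frac{|t|}T\Big)_+\frac{p_{FG}(t)}\nu\,dt+o(\sigma^2).\tag{8}$$

**Step 3: near lags for $NN$.** This computation follows [DLMM]. Given $X(0)=X(t)=u$, the derivatives $X'(0)$ and $X'(t)$ have means $\pm m$, where $m=-ur'(t)/(1+r(t))$, and a common variance $v(t)\le1$. Hence
$$\frac{p_{NN}(t)}{\nu}=k_u(t)\big(m^2+O(|m|\sqrt v+v)\big),\qquad k_u(t)=\frac{\exp\big(-\frac{u^2}2\frac{1-r}{1+r}\big)}{2\sqrt{1-r^2}} .$$
By (2) and (3), the set $\Lambda\setminus[-1,1]$ contributes $o(1)$ to the integral in (8).

On $[-1,1]$ we have $k_u(t)\le C|t|^{-1}e^{-cu^2t^2}$ and $m^2\le Cu^2t^2$. Substituting $t=s/u$ and using dominated convergence, the term $k_um^2$ contributes in the limit
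$$\int_{\mathbb R}\frac{|s|}8e^{-s^2/8}ds=1 .$$
For $t>0$,
$$v(t)\le\operatorname{Var}\Big(X'(0)-\frac{X(t)-X(0)}t\Big)\le\frac2t\int_0^t(1+r''(s))\,ds .$$
So $\int_0^1v(t)t^{-1}dt<\infty$ by (G), and $\int_{-1}^1k_uv\to0$ by dominated convergence. The term $k_u|m|\sqrt v$ is then negligible by Cauchy–Schwarz. This gives $c_{NN}=1+1=2$.

**Step 4: near lags for $NS$ and $SS$.** We have $0\le f\le Cu\mathbf 1_{(u,\infty)}$ and
$$\mathbb P(X(t)>u\mid X(0)=u)\le e^{-u^2(1-r(t))/4}.$$
Cauchy–Schwarz and (2) give $p_{NS}(t)\le C\nu u\,e^{-c_0u^2\ell(t)/8}$. Similarly,
$$\begin{aligned}
\mathbb E\big[f(X(0))f(X^\tau(t))\big]&\le Cu^2\,\mathbb P\big(X(0)+X^\tau(t)>2u\big)\\
&\le C\nu u\,e^{-u^2(1-\tau r(t))/4}\\
&\le C\nu u\,e^{-u^2(1-\tau)/8}\,e^{-c_0u^2\ell(t)/8}.
\end{aligned}\tag{9}$$
The last step uses $1-\tau r\ge\max(1-\tau,c_0\ell)$. Taking $\tau=1$ bounds $p_{SS}$. In (8) we may therefore restrict to $[-1,1]$, substitute $t=s/u$, and use dominated convergence.

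To find the limits, write
$$X(t)=r(t)X(0)-r'(t)X'(0)+\Delta(t).$$
Here $\Delta(t)$ is independent of $(X(0),X'(0))$ and has variance $1-r^2-r'^2=o(t^2)$. Given $X(0)=u+x/u$ and $X'(0)=y$, we get in probability
$$u\big(X(s/u)-u\big)\to x+sy-\frac{s^2}2=x+\frac{y^2}2-\frac{(s-y)^2}2 .$$
Also $\varphi(u+x/u)\varphi(y)/\nu\to\frac12e^{-x-y^2/2}$. The integral in (8) thus converges, for $NS$ and $SS$ respectively, to
$$\frac12\int_{\mathbb R}|y|e^{-y^2/2}\mathcal A(y^2/2)\,dy,\qquad\frac12\int_{\mathbb R^2}g(x)e^{-x-y^2/2}\mathcal A(x+y^2/2)\,dx\,dy .$$
The substitutions $h=y^2/2$ and $h=x+y^2/2$ give $c_{NS}$ and $c_{SS}$.

**Step 5: proof of (4).** With $\tau=\rho^2$,
$$\|P_\rho S^\circ\|^2=\iint\sum_{q\ge3}\tau^qp_{SS}^{(q)} .$$
Lags outside $\Lambda$ contribute $o(\sigma^2)$ by (7). On $\Lambda$, adding the terms $q\le2$ costs $o(\lambda)$, and the full sum is the left side of (9). Now use (3) and $u^2(1-\tau)\ge L$. ∎

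**Proof of Theorem 1(a).** By (6) and Proposition 5,
$$\operatorname{Var}N=V_1+V_2+\|N^\circ\|^2=\sigma^2+o(\sigma^2).\qquad∎$$

**Corollary 6.** *For every $\eta>0$, one can choose $g$ so that $\limsup\|N^\circ-S^\circ\|/\sigma\le\eta$.*

*Proof.* By Proposition 5,
$$\|N^\circ-S^\circ\|^2=\frac\lambda2\int_0^\infty(2-\mathcal A(h))^2e^{-h}dh+o(\sigma^2).$$
Let $g$ increase to $\frac{\sqrt2}\pi x^{-1/2}$ on $(0,\infty)$. For every $h>0$, $\mathcal A(h)$ increases to
$$\frac2\pi\int_{-\sqrt{2h}}^{\sqrt{2h}}\frac{ds}{\sqrt{2h-s^2}}=2 .$$
Dominated convergence finishes the proof. ∎

## 4. A tree bound for cumulants

Put $\xi(t)=u\,g'\big(u(X(t)-u)\big)$, and define
$$w_0(t)=u\,e^{-c_0u^2\ell(t)/12}\mathbf 1_\Lambda(t),\qquad w_1(t)=\nu u^2|r(t)|,\qquad w=w_0+w_1 .$$

**Lemma 7.** *Let $2\le n\le4$, $\tau\in[0,1]$ and $t_1,\dots,t_n\in\mathbb R$. Let each $\xi_i$ be either $\xi(t_i)$ or $\xi^\tau(t_i)$. Then the joint cumulant satisfies*
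$$|\kappa(\xi_1,\dots,\xi_n)|\le C\nu\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}w(t_i-t_j),$$
*where $\mathcal T$ ranges over the spanning trees of $\{1,\dots,n\}$.*

We use the **forest formula** [BK, AR]. If $\Psi$ is a smooth function of $s=(s_{ab})_{1\le a<b\le k}$, then
$$\Psi(1,\dots,1)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}\Big(\prod_{e\in\mathcal F}\partial_{s_e}\Psi\Big)\big(s^{\mathcal F}(y)\big)\,dy .\tag{10}$$
The sum is over forests on $\{1,\dots,k\}$. The entry $s^{\mathcal F}_{ab}(y)$ is the minimum of the $y_e$ along the path from $a$ to $b$, and is $0$ if there is no path.

We extend $s$ to a symmetric matrix with unit diagonal. Then $s^{\mathcal F}(y)$ is positive semidefinite, being an average of indicator matrices of equivalence relations.

*Proof of Lemma 7.* Write $\xi_i=ug'(u(Y_i-u))$, where $Y_i$ is $X(t_i)$ or $X^\tau(t_i)$. Each covariance $\Sigma_{ij}=\mathbb E Y_iY_j$ equals $r(t_i-t_j)$ or $\tau r(t_i-t_j)$.

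Join $i$ and $j$ when $t_i-t_j\in\Lambda$, and call the connected components $B_1,\dots,B_k$ *clusters*. For $i\in B_a$ and $j\in B_b$, put $\Sigma_{ij}(s)=s_{ab}\Sigma_{ij}$. If $s$ is positive semidefinite, so is $\Sigma(s)$, by Schur's theorem. We then write $\mathbb P_s$ for the centered Gaussian law with this covariance.

**Step 1: interpolation.** By Fourier inversion and multilinearity, $\kappa=\kappa(\xi_1,\dots,\xi_n)$ is the integral of $\Psi_\zeta(1,\dots,1)$ against a Schwartz function of $\zeta\in\mathbb R^n$, where
$$\Psi_\zeta(s)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{P\in\mathcal P}\exp\Big(-\frac12\sum_{i,j\in P}\Sigma_{ij}(s)\zeta_i\zeta_j\Big).$$
Here $\mathcal P$ ranges over the partitions of $\{1,\dots,n\}$.

Suppose the clusters are split into two nonempty groups. Then $\Psi_\zeta$ vanishes on the subspace where $s_{ab}=0$ between the groups, because the moments factorize there. So only spanning trees $\mathcal F$ contribute in (10).

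Applied to the factor indexed by $P$, the derivative $\partial_{s_{ab}}$ multiplies it by
$$-\sum_{i\in P\cap B_a,\ j\in P\cap B_b}\Sigma_{ij}\zeta_i\zeta_j .$$
We integrate (10) in $\zeta$, which is legitimate because all exponentials are at most $1$ at $s^{\mathcal F}(y)$. The multiplier $-\zeta_i\zeta_j$ becomes differentiation in $Y_i$ and $Y_j$. Each differentiation costs a factor $Cu$ and keeps the support inside $I_u=[u,u+M/u]$. Therefore
$$|\kappa|\le Cu^n\,\Xi\sum_{\mathcal F\text{ spanning tree}}\ \prod_{\{a,b\}\in\mathcal F}\ \sum_{i\in B_a,\,j\in B_b}u^2|r(t_i-t_j)|,\tag{11}$$
where
$$\Xi=\sup_s\max_{\mathcal P}\prod_{P\in\mathcal P}\mathbb P_s(Y_i\in I_u\text{ for all }i\in P).$$
The supremum is over positive semidefinite $s$ with unit diagonal.

**Step 2: bounding $\Xi$.** Fix $P$. For each cluster $B_a$ meeting $P$, let $d_{a,P}$ be the diameter of $\{t_i:i\in P\cap B_a\}$. Choose $i,j\in P\cap B_a$ realizing it, possibly equal, and put $\bar Y_a=(Y_i+Y_j)/2$. By (2), its variance $v_a$ satisfies
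$$c_0/2\le v_a\le1-c_0\ell(d_{a,P})/2 .$$
Covariances between different $\bar Y_a$ are at most $\varepsilon_u/u^2$ in modulus. So the covariance matrix of $(\bar Y_a)$ has determinant bounded below and inverse $\operatorname{diag}(1/v_a)+O(u^{-2})$.

When all coordinates lie in $I_u$, the joint density is thus at most $C\prod_ae^{-u^2/(2v_a)}$. Hence
$$\mathbb P_s(Y_i\in I_u\text{ for all }i\in P)\le C\prod_{a:\,B_a\cap P\ne\emptyset}\frac\nu u\,e^{-c_0u^2\ell(d_{a,P})/4}.$$
Let $d_a$ be the diameter of $\{t_i:i\in B_a\}$. A cluster that meets two or more parts of $\mathcal P$ contributes at most $(\nu/u)^2\le(\nu/u)e^{-u^2/2}$ to the product over $P$. In all cases,
$$\Xi\le C\prod_{a=1}^k\frac\nu u\,e^{-c_0u^2\ell(d_a)/4}.\tag{12}$$

**Step 3: assembling a tree.** In each cluster $B_a$, choose a spanning tree whose lags lie in $\Lambda$. It has at most three edges, each with $\ell(t_i-t_j)\le\ell(d_a)$. These trees have $n-k$ edges in total. Together with the $k-1$ pairs $(i,j)$ in any term of (11), they form a spanning tree of $\{1,\dots,n\}$.

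Finally, $u^n(\nu/u)^k=\nu\cdot u^{n-k}\cdot\nu^{k-1}$. Inserting (12) into (11) gives an overall factor $C\nu$, a factor $w_0$ for each edge inside a cluster, and a factor $w_1$ for each edge between clusters. ∎

## 5. Proof of Theorem 1(b)

Assume $\lambda\to\infty$, so that $\sigma\to\infty$. Let $\mathfrak H$ be the closed linear span of $X$. Write $e_t$ for $X(t)$ regarded as a vector of $\mathfrak H$, so that $\langle e_s,e_t\rangle=r(t-s)$. Let $D$ be the Malliavin derivative [NP].

For $F,H\in\mathbb D^{1,2}$ we have $\|D\Pi_qF\|^2=q\|\Pi_qF\|^2$ and
$$\mathbb E[(F-P_\rho F)H]=\int_\rho^1\mathbb E\langle(DF)^\tau,DH\rangle\,d\tau .\tag{13}$$
Indeed, the integrand equals $\sum_qq\tau^{q-1}\mathbb E[\Pi_qF\,\Pi_qH]$. The identity extends linearly to complex $H$.

**Lemma 8.** *Let $\Gamma_\tau=\langle(DS^\circ)^\tau,DS^\circ\rangle$. Then*
$$\|DS^\circ\|\le Cu\sigma,\qquad\sup_{0\le\tau\le1}\mathbb E|\Gamma_\tau-\mathbb E\Gamma_\tau|\le Cu^2\sigma^2\big(\sigma^{-1/2}+u^{-1}\big).$$

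*Proof.* In this proof, functions of the lag are set to zero outside $[-T,T]$, and $|\cdot|_p$ denotes their $L^p$ norm. Put $\beta^2=T^{-1}|r|_2^2$. Then
$$T^2\beta^2\le\int_{[0,2T]^2}\big(\mathbb E X(s)X(t)\big)^2ds\,dt\le4\iint r^2 .$$
The second inequality is the triangle inequality in $L^2$ for the two halves of $\int_0^{2T}H_2(X(t))\,dt$. By the definition of $V_2$, (3) and Cauchy–Schwarz, we obtain
$$\lambda u^2\beta\le C\sigma,\qquad|w_0|_1\le C,\qquad|w_1|_1\le C\sigma,\qquad|w_1|_2|r|_2=\lambda u^2\beta^2\le C\sigma\beta .\tag{14}$$

Let $\widehat S=S^\circ+\Pi_2S$. Since $\Pi_1S=\mathbb E[f'(X(0))]\int_0^TX(t)\,dt$,
$$D\widehat S=u\int_0^T\big(\xi(t)-\mathbb E\xi(t)\big)e_t\,dt .$$
Lemma 7 with $n=2$ and (14) give
$$\|D\widehat S\|^2\le Cu^2\lambda\int|r|w\le Cu^2\lambda(1+\sigma\beta)\le Cu^2\sigma^2 .$$
Also $\|D\Pi_2S\|\le C\sigma$ by (6). This proves the first claim. It also shows that $\widehat\Gamma_\tau=\langle(D\widehat S)^\tau,D\widehat S\rangle$ satisfies
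$$\mathbb E|\Gamma_\tau-\widehat\Gamma_\tau|\le Cu\sigma^2.\tag{15}$$

Write $r_{ij}=r(t_i-t_j)$. Let $\kappa$ with subscripts denote cumulants of $\xi^\tau(t_1),\xi(t_2),\xi^\tau(t_3),\xi(t_4)$. Then
$$u^{-4}\operatorname{Var}\widehat\Gamma_\tau=\int_{[0,T]^4}r_{12}r_{34}\big(\kappa_{13}\kappa_{24}+\kappa_{14}\kappa_{23}+\kappa_{1234}\big)\,dt .$$

For the first two terms, use Lemma 7 and $2|r_{12}r_{34}|\le r_{12}^2+r_{34}^2$. They contribute at most
$$C\nu^2T|r|_2^2|w|_1^2\le C\lambda^2\beta^2\sigma^2\le C\sigma^4u^{-4}.$$

For the last term, apply Lemma 7 and expand $w=w_0+w_1$ on each edge of the tree. Use $t_1$ and the three edge lags as integration variables. There are two cases.

- *At most one edge carries $w_1$.* Bounding $|r_{12}r_{34}|$ by $1$ gives at most $C\lambda\sigma\le C\sigma^3$.

- *At least two edges carry $w_1$.* Then at most one edge carries $w_0$. So for one of the pairs $\{1,2\}$ and $\{3,4\}$, the tree path joining the pair contains a $w_1$ edge. Bound the factor $|r|$ of the other pair by $1$. Integrate first over the lag $z$ of that edge, using
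$$\sup_x\int w_1(z)\,|r(x\pm z)|\,dz\le|w_1|_2|r|_2\le C\sigma\beta .$$
Each of the other two edges costs at most $C\sigma$. The total is at most $C\lambda\beta\sigma^3\le C\sigma^4u^{-2}$.

Hence $\operatorname{Var}\widehat\Gamma_\tau\le Cu^4\sigma^4(\sigma^{-1}+u^{-2})$. With (15), this proves the lemma. ∎

**Proof of Theorem 1(b).** Fix $\theta\in\mathbb R$ and put $Q=Q_1+Q_2$. For $x\in[0,1]$ let
$$H=\exp\big(i\theta(xS^\circ+Q)/\sigma\big),\qquad\chi(x)=\mathbb EH .$$
Then $\chi'(x)=i\theta\sigma^{-1}\mathbb E[S^\circ H]$. Fix $L>0$ and put $\rho=1-L/u^2$. Two applications of (13) give
$$\mathbb E[S^\circ H]=\mathbb E[(P_\rho S^\circ)H]+\frac{i\theta}\sigma\int_\rho^1\mathbb E\Big[H\big(x\Gamma_\tau+\langle(DS^\circ)^\tau,DQ\rangle\big)\Big]d\tau$$
and
$$\int_\rho^1\mathbb E\Gamma_\tau\,d\tau=\|S^\circ\|^2-\mathbb E[(P_\rho S^\circ)S^\circ].$$

We have $|H|=1$, $\|DQ\|\le\sqrt2\,\sigma$ and $\|S^\circ\|\le C\sigma$. The interval of integration has length $L/u^2$. Lemma 8 therefore yields
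$$\sup_{0\le x\le1}\Big|\chi'(x)+\theta^2x\frac{\|S^\circ\|^2}{\sigma^2}\chi(x)\Big|\le C_\theta\Big(\frac{\|P_\rho S^\circ\|}\sigma+L\big(\sigma^{-1/2}+u^{-1}\big)\Big).$$
By (4), the upper limit of the right side is at most $C_\theta e^{-L/16}$. The left side does not depend on $L$, so it tends to zero. Solving this approximate differential equation gives
$$\mathbb Ee^{i\theta(S^\circ+Q)/\sigma}=e^{-\theta^2\|S^\circ\|^2/(2\sigma^2)}\,\mathbb Ee^{i\theta Q/\sigma}+o(1).$$

Replacing $S^\circ$ by $N^\circ$ changes each side by at most $|\theta|\,\|N^\circ-S^\circ\|/\sigma$. By Corollary 6, the same relation therefore holds for $N^\circ$. Since $N^\circ+Q=N-\lambda$ and $\|N^\circ\|^2=2\lambda+o(\sigma^2)$,
$$\mathbb Ee^{i\theta(N-\lambda)/\sigma}-\mathbb Ee^{i\theta Y}\to0,\qquad\text{where }Y=\frac{\sqrt{2\lambda}\,Z+Q}\sigma .\tag{16}$$

The variable $Y$ has variance $1$ and lies in the sum of the first two chaoses of $(X,Z)$. By hypercontractivity, each of its moments is bounded along the sequence. So every subsequence has a further subsequence along which $Y$ converges in law to a variable with mean $0$ and variance $1$.

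By (16), $(N-\lambda)/\sigma$ has the same limit. By part (a), its second moment tends to $1$. Both therefore converge to that limit in $W_2$, which proves the theorem. ∎

## 6. Proof of Theorem 2

Let $e_t^{(0)}=e_t$, and let $e_t^{(1)}\in\mathfrak H$ correspond to $X'(t)$. Define positive trace-class operators on $\mathfrak H$ by
$$K_j=\int_0^Te^{(j)}_t\otimes e^{(j)}_t\,dt,\qquad K=\frac\nu2\big((u^2-1)K_0+K_1\big).$$

**Lemma 9.** *$\|K\|_{\rm op}\asymp\lambda\Theta$.*

*Proof.* Put $\mu_j(d\omega)=\omega^{2j}\mu(d\omega)$ and $\hat h(\omega)=\int_0^Th(t)e^{i\omega t}dt$. The number $\|K_j\|_{\rm op}$ is the squared norm of the map $h\mapsto\int_0^Th(t)e_t^{(j)}dt$. Hence
$$\|K_j\|_{\rm op}=\sup_h\int|\hat h|^2d\mu_j,$$
where $h$ ranges over complex functions of norm $1$ in $L^2[0,T]$.

The choice $h(t)=T^{-1/2}e^{-ixt}$ gives $|\hat h|^2\ge cT$ on $[x,x+1/T]$.

For the reverse bound we use Gallagher's argument [Ga]. On an interval $I$ of length $1/T$,
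$$\sup_I|\hat h|^2\le T\int_I|\hat h|^2+2\int_I|\hat h\,\hat h'| .$$
By Plancherel and Cauchy–Schwarz, the sum over a partition of $\mathbb R$ into such intervals is at most $6\pi T$.

Thus $\|K_j\|_{\rm op}\asymp T\sup_x\mu_j([x,x+1/T])$. By positivity, $\|K\|_{\rm op}\asymp\nu(u^2\|K_0\|_{\rm op}+\|K_1\|_{\rm op})$, and the lemma follows. ∎

**Conditions 1 and 2 are equivalent.** Suppose $\lambda$ is bounded along a subsequence. By Markov's inequality, the nonnegative integer $N$ then has an atom whose mass is bounded below. This rules out a continuous limit law under any normalization. So condition 1 forces $\lambda\to\infty$.

By the end of Section 5, every subsequential limit of $(N-\lambda)/\sigma$ has mean $0$ and variance $1$. Under condition 1 it is Gaussian, by the convergence of types theorem. So condition 1 implies condition 2. The converse is trivial.

**Conditions 2 and 3 are equivalent.** We may assume $\lambda\to\infty$. By Theorem 1, condition 2 is then equivalent to $Y\Rightarrow\mathcal N(0,1)$, with $Y$ as in (16). Diagonalizing $K$, write
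$$Q=\sum_j\big[a_j(\zeta_j^2-1)+b_j\zeta_j\big].$$
Here the $\zeta_j$ are independent standard normals, $a_j\ge0$, $\max_ja_j=\|K\|_{\rm op}$, $2\sum a_j^2=V_2$ and $\sum b_j^2=V_1$. For $k\ge3$, the cumulants of $Y$ are
$$\kappa_k(Y)=\sigma^{-k}\sum_j\Big[2^{k-1}(k-1)!\,a_j^k+2^{k-3}k!\,a_j^{k-2}b_j^2\Big].$$
Consequently
$$\kappa_3(Y)\ge8\big(\|K\|_{\rm op}/\sigma\big)^3,\qquad0\le\kappa_k(Y)\le C_k\big(\|K\|_{\rm op}/\sigma\big)^{k-2}.$$
All moments of $Y$ are bounded, so $Y\Rightarrow\mathcal N(0,1)$ if and only if $\|K\|_{\rm op}=o(\sigma)$. By Lemma 9, this is condition 3. Since $2\|K\|_{\rm op}^2\le V_2$, it holds when $V_2=o(\sigma^2)$.

**The criterion for (1).** By the first equivalence and convergence of types, (1) holds exactly when condition 2 holds and $\sigma^2\sim2\lambda$. By the second equivalence, this means $\lambda\to\infty$ and $V_1+V_2=o(\lambda)$. ∎

## 7. Proof of Corollary 3, and sharpness

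**Proof of Corollary 3.** Condition (B) holds in both cases.

(a) By Plancherel, $r'\in L^2$ as well. Hence $V_2\le C\lambda\nu u^4=o(\lambda)$. If the spectral density is bounded near $0$, then
$$\iint r=\int\Big|\int_0^Te^{i\omega t}dt\Big|^2\mu(d\omega)\le CT,$$
so $V_1\le C\lambda\nu u^2=o(\lambda)$. Apply Theorem 2.

(b) If $1\le\gamma<2\alpha$, part (a) applies. Otherwise we may choose $\alpha'$ with $\gamma/2<\alpha'<\min(\alpha,1/2)$. Taylor's formula gives $r'(t)=O(|t|^{-\alpha})$, and $\lambda\ge1$ gives $u^2\le2\log T$. Therefore
$$V_2/\lambda\le C\lambda u^4T^{-2\alpha'}\to0,\qquad V_1/\lambda\le C\lambda u^2T^{-\alpha}.$$
The last bound tends to zero if $\gamma<\alpha$. Apply Theorem 2. ∎

In Examples A and B we assume $\lambda\to\infty$. The covariances are smooth and satisfy (G) and Berman's condition.

### Example A: the threshold $\gamma=\alpha$

Let $r(t)=(1+t^2/\alpha)^{-\alpha/2}$ with $0<\alpha<1$. Here $\psi\le Cu^2r$. Splitting the lags according to $\Lambda$ gives
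$$V_2\le C\lambda\nu u^4|\Lambda|+C\varepsilon_uV_1=o(\sigma^2).$$
So $N$ is asymptotically normal along every such sequence, with
$$\operatorname{Var}N\sim2\lambda+\frac{2\alpha^{\alpha/2}}{(1-\alpha)(2-\alpha)}\,\lambda^2u^2T^{-\alpha}.$$
Thus **(1) holds if and only if $\lambda u^2=o(T^\alpha)$**.

### Example B: the threshold $\gamma=2\alpha$ and non-Gaussian limits

Let $0<\alpha<1/2$, $\omega_0=1/\sqrt2$, and
$$r(t)=\varrho(t)\cos\omega_0t,\qquad\varrho(t)=\big(1+t^2/(2\alpha)\big)^{-\alpha/2}.$$
The primitives of $r$ and of $\varrho(t)^2\cos2\omega_0t$ are bounded, and $|r'|+|r''|\le C\varrho$. It follows that $V_1=o(\lambda)$ and
$$V_2\sim\frac{\nu^2u^4}4\iint\varrho^2\sim\frac{(2\alpha)^\alpha}{4(1-\alpha)(1-2\alpha)}\,\lambda^2u^4T^{-2\alpha}.$$

Realize $X(t)=X_1(t)\cos\omega_0t+X_2(t)\sin\omega_0t$, where $X_1,X_2$ are independent Gaussian processes with covariance $\varrho$. The process $H_2(X)-\frac12\big(H_2(X_1)+H_2(X_2)\big)$ has covariance $\varrho(t)^2\cos2\omega_0t$, so its integral has variance $O(T)$. The $X'$ term of $Q_2$ has variance $O(u^{-4}V_2)$. Hence
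$$Q_2=\frac{\nu u^2}4\int_0^T\big(H_2(X_1)+H_2(X_2)\big)\,dt+o_{L^2}\big(\sqrt{V_2}\big).$$

The kernels $T^\alpha\varrho(T(x-y))$ converge in $L^2([0,1]^2)$ to a multiple of $|x-y|^{-\alpha}$. So each standardized integral $\int_0^TH_2(X_i)\,dt$ converges to the Rosenblatt law [Ta]. This is the law of $\sum_jc_j(\zeta_j^2-1)$, where the $c_j\ge0$ are the eigenvalues of the limit kernel, scaled to give variance $1$.

If $V_2/\sigma^2\to p\in[0,1]$, Theorem 1 gives
$$\frac{N-\lambda}\sigma\Rightarrow\sqrt{1-p}\;Z+\sqrt{p/2}\,(R_1+R_2),$$
where $R_1,R_2$ are Rosenblatt variables and $Z,R_1,R_2$ are independent. For $p>0$ this limit has a positive third cumulant. Thus **$N$ is asymptotically normal if and only if $\lambda u^4=o(T^{2\alpha})$**.

In particular, Geman's and Berman's conditions alone do not give asymptotic normality along all sequences.

### Example C: logarithmic decay

Suppose (G) holds and $r(t)\sim c/\log t$ with $c>0$. One such covariance is
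$$r(t)=\Big(1+\frac1{2c}\log(1+ct^2)\Big)^{-1}=\int_0^\infty e^{-x}(1+ct^2)^{-x/(2c)}dx .$$
Take $\lambda=\sqrt T$, so that $u^2\sim\log T$. As in Lemma 4, $r''\to0$. Landau's inequality on $[t,\infty)$ gives $r'(t)^2=O(1/\log t)$. Hence $\sigma^2\asymp\lambda^2$.

Formula (5) does not require (B), and it gives
$$\Pi_3N=\frac{\nu H_3(u)}6\int_0^TH_3(X)\,dt+\frac{\nu u}2\int_0^TX\,H_2(X')\,dt .$$
The first term has variance
$$\tfrac16\nu^2H_3(u)^2\iint r^3\sim c^3\lambda^2/6 .$$
The second has variance at most
$$C\nu^2u^2\iint\big(|r|r''^2+r'^2|r''|\big)=o(\lambda^2).$$
Since $\operatorname{Var}N\ge V_1+V_2+\|\Pi_3N\|^2$, we get $\liminf\operatorname{Var}N/\sigma^2>1$. Both parts of Theorem 1 fail, so the decay $o(1/\log t)$ cannot be relaxed to $O(1/\log t)$.
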